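\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\h}{\mathcal H}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{$E$-polynomials of character varieties\\ from an Euler product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

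\begin{abstract}
We give a short proof of the formula of Hausel and Rodriguez-Villegas for
the $E$-polynomials of the twisted $\GL_n(\C)$-character varieties of a
Riemann surface. The point counts in all ranks form an Euler product over
the cuspidal characters of the groups $\GL_n(\F_q)$. Its logarithm involves
character sums that do not depend on the genus, and the trivial case of
genus zero shows that the unwanted ones vanish. The proof uses neither
Green's character table nor M\"obius functions of posets.
\end{abstract}

\tableofcontents

\section{Introduction}
\stepcounter{subsection}

Fix a genus $g\geq 0$, a rank $n\geq 1$ and a root of unity $\zeta_n\in\C$
of exact order $n$. The twisted character variety is the affine quotient
$\M_n:=\U_n/\!/\GL_n(\C)$, for the conjugation action, of
\[
\U_n:=\{(A_1,B_1,\dots,A_g,B_g)\in\GL_n(\C)^{2g}\mid
[A_1,B_1]\cdots[A_g,B_g]=\zeta_nI_n\}.
\]
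For $\alpha\in\F_q^\times$, write $N_n(\alpha)$ for the number of solutions
of $[A_1,B_1]\cdots[A_g,B_g]=\alpha I_n$ in $G_n:=\GL_n(\F_q)$.

Hausel and Rodriguez-Villegas \cite{HRV} expressed the $E$-polynomial of
$\M_n$ in terms of the hook lengths $h$ of partitions $\lambda$. With
$\lambda'$ the conjugate partition, put
\[
\h_\lambda(q):=q^{-\frac12\sum_i(\lambda_i')^2}
\prod_{\text{boxes of }\lambda}(1-q^{h}),
\qquad
Z(q,T):=\sum_\lambda\h_\lambda(q)^{2g-2}\,T^{|\lambda|}.
\]
Define rational functions $V_n$ and $E_n$ by
\begin{equation}\label{V}
\log Z(q,T)=\sum_{n,r\geq1}V_n(q^r)\frac{T^{nr}}r,
\qquad
E_n(q):=q^{(g-1)n^2}(q-1)^2\,V_n(q).
\end{equation}
The following statement comprises their main result
\cite[Theorem 3.5.2]{HRV} and its geometric companion
\cite[Theorem 3.5.1]{HRV}.

\begin{theorem}\label{main}
For all $g\geq0$ and $n\geq1$ the function $E_n$ lies in $\Z[q]$, and the
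following hold.
\begin{enumerate}
\item If $\zeta\in\F_q^\times$ has order $n$, then
$N_n(\zeta)=|\PGL_n(\F_q)|\,E_n(q)$.
\item The variety $\M_n$ has polynomial count, and $E(\M_n;x,y)=E_n(xy)$.
\item If $q^{-(g-1)n^2-1}E_n(q)=\sum_k\overline e^{\,n}_kq^k$, then
\[
\sum_\lambda\h_\lambda(q)^{2g-2}\,T^{|\lambda|}
=\prod_{j,n\geq1}\prod_{k\in\Z}(1-q^{k+j}T^n)^{-j\overline e^{\,n}_k}.
\]
\end{enumerate}
\end{theorem}

The proof in \cite{HRV} starts from Green's description \cite{Green} of the
characters of $G_n$ and sorts them into types. It sums the central
characters within each type by inclusion-exclusion on a poset of set
partitions, using Hanlon's computation \cite{Hanlon} of its M\"obius
function. The result is then matched with the multinomial expansion of
$\log Z$. The later extensions to punctured surfaces, to $\mathrm{SL}_n$
and to non-generic monodromy \cite{HLRV,Mereb,Sco} also rest on the known
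character theory and on M\"obius inversion over posets.

Here the types never appear. We fix $\alpha$ and let the rank vary. The
numbers $N_n(\alpha)$ are then the normalized coefficients of a product
\[
\prod_{\rho}Z\bigl(q^{d_\rho},\,\omega_\rho(\alpha)T^{d_\rho}\bigr)
\]
over the cuspidal characters $\rho$ of the groups $G_{d_\rho}$, where
$\omega_\rho$ is the central character. The logarithm of this product
depends on the $\rho$ only through certain sums $S_k(\alpha^n)$, the same
for every $g$. In genus zero the equation to be solved is $I=\beta I$. It
has no solution for $\beta\neq1$, and this forces $S_k(\beta)=0$. For
$\alpha$ of order $n$ just one term then survives up to $T^n$, and it gives
the theorem.

This argument takes less than a page. It does not require the cuspidal
characters to be constructed, parametrized or counted, and so the deep part
of Green's work can be dropped as well. What remains is the degree formula
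of Proposition~\ref{degrees}, which we prove directly. The whole point
count then rests on elementary character theory, the Bruhat decomposition
and standard facts about Schur functions. A reader who accepts the degree
formula can skip \S\ref{induction} and the proofs in \S\ref{characters}.

Several ingredients are borrowed. For $\alpha=1$ the product and its
logarithm occur in \cite[\S3.8]{HRV}, following \cite{RV}; see also
\cite{LRV}. Our proof of the degree formula is a condensed form of
Zelevinsky's Hopf algebra method \cite{Zel}, and Lemma~\ref{recursion} is a
version of the filtration by derivatives of Gelfand--Kazhdan and
Bernstein--Zelevinsky \cite{BZ}. The passage from point counts to Hodge
numbers follows Katz \cite[Appendix]{HRV}, Wang \cite{Wang} and Ito
\cite{Ito}, and we claim no novelty for it. The step we have not seen
elsewhere is to carry the twist through the Euler product and to evaluate
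the resulting sums in genus zero. No result of \cite{HRV} is assumed.

The paper is arranged as follows. Classical material is recalled in
\S\ref{preliminaries}, mostly with proofs. We obtain the degrees in
\S\ref{characters}, count solutions in \S\ref{counting} and conclude in
\S\ref{mainformula}. The appendix proves the case of Katz's theorem that we
need.

\section{Preliminaries}\label{preliminaries}

\subsection{$E$-polynomials}

The $E$-polynomial of a complex variety $X$ is
$E(X;x,y):=\sum(-1)^jh_c^{a,b;j}x^ay^b$, where $h_c^{a,b;j}$ are the mixed
Hodge numbers of $H^j_c(X)$. We say that $X$ has \emph{polynomial count} if
there are $P\in\Z[t]$ and a model of $X$ over a finitely generated subring
$\mathcal O\subset\C$ which has $P(q)$ points over $\F_q$ for every
homomorphism $\mathcal O\to\F_q$. The following is proved in the appendix.

\begin{proposition}\label{transfer}
Suppose that $X$ has polynomial count $P$ with $\mathcal O=\mathcal
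O_K[1/D]$, for a number field $K\subset\C$ and an integer $D\geq1$. Then
$E(X;x,y)=P(xy)$.
\end{proposition}

\subsection{Character varieties}

\begin{lemma}\label{model}
For some multiple $D$ of $n$, the variety $\M_n$ has a model over $\mathcal
O=\Z[\zeta_n,1/D]$ with the following property. Under any homomorphism
$\mathcal O\to\F_q$ the image $\zeta$ of $\zeta_n$ has order $n$, and the
model has $N_n(\zeta)/|\PGL_n(\F_q)|$ points over $\F_q$.
\end{lemma}

\begin{proof}
Let $W\subset\C^n$ be stable under the matrices of a point of $\U_n$.
Taking determinants on $W$ gives $\zeta_n^{\dim W}=1$, so $W$ is $0$ or
$\C^n$. By Schur's lemma $\PGL_n(\C)$ acts on $\U_n$ with trivial
stabilizers. For such an action of a reductive group on an affine variety,
the quotient map is a principal bundle \cite[III.1]{Luna}. The map
$\U_n\to\M_n$ is defined over $\Q(\zeta_n)$. It is a $\PGL_n$-torsor there
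by descent, and so spreads out to a torsor over $\mathcal O$ for suitable
$D$. A torsor under a connected group over a finite field is trivial
\cite{Lang}, so the fibre over each $\F_q$-point has $|\PGL_n(\F_q)|$
points. Finally, $\zeta$ has order $n$ because $t^n-1$ is separable over
$\F_q$.
\end{proof}

\subsection{Equations in finite groups}

For an irreducible character $\chi$ of a finite group $G$ and a central
element $z$, put $\omega_\chi(z):=\chi(z)/\chi(1)$.

\begin{lemma}[Frobenius]\label{frobenius}
The number of solutions of $[x_1,y_1]\cdots[x_g,y_g]=z$ in $G$ is
$|G|\sum_\chi\omega_\chi(z)\,(|G|/\chi(1))^{2g-2}$.
\end{lemma}

\begin{proof}
In the representation with character $\chi$, Schur's lemma shows that
$\sum_xxyx^{-1}$ is the scalar $|G|\chi(y)/\chi(1)$. The central element
$c=\sum_{x,y}[x,y]$ therefore has trace $|G|^2/\chi(1)$, and acts by
$(|G|/\chi(1))^2$. The number we want is $|G|^{-1}$ times the trace of
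$z^{-1}c^g$ on the regular representation. Decompose that representation
and replace $\chi$ by $\bar\chi$.
\end{proof}

\subsection{Partitions and formal products}

The Schur functions $s_\lambda$ are a $\Z$-basis of the symmetric
functions, and by \cite[I (4.3) and I.3, Ex.~2]{Mac}
\begin{align}
\prod_{i,j}(1-x_iy_j)^{-1}&=\sum_\lambda s_\lambda(x)s_\lambda(y),
\label{cauchy}\\
s_\lambda(t,t^2,t^3,\dots)&=t^{|\lambda|/2}\,\h_\lambda(t)^{-1}
\qquad(0<t<1).\label{hook}
\end{align}
The hook lengths of $\lambda$ add up to
$\frac12\sum_i(\lambda_i^2+(\lambda_i')^2)$. Hence
$\h_\lambda(q^{-1})=(-1)^{|\lambda|}\h_{\lambda'}(q)$, and
\begin{equation}\label{symmetry}
Z(q^{-1},T)=Z(q,T).
\end{equation}

As usual, let $\Exp f(q,T):=\exp\sum_{r\geq1}f(q^r,T^r)/r$. This operation
turns sums into products and sends $q^kT^n$ to $(1-q^kT^n)^{-1}$. Equation
\eqref{V} says that $Z=\Exp(\sum_nV_nT^n)$. It determines the $V_n$
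recursively and shows that their poles lie at $0$ and at roots of unity, so
we may evaluate them at prime powers.

For $g=0$, formulas \eqref{cauchy} and \eqref{hook} give
$Z=\prod_{i,j\geq1}(1-q^{i+j-1}T)^{-1}$, that is,
\begin{equation}\label{genus0}
V_1(q)=\frac q{(q-1)^2},\qquad V_n(q)=0\quad(n>1)\qquad\text{when }g=0.
\end{equation}

\begin{lemma}\label{integral}
We have $E_n\in\Z[q]$.
\end{lemma}

\begin{proof}
For $g=0$ use \eqref{genus0}. For $g\geq1$, the series $\sum b_nT^n$ with
$b_n\in q^{-(g-1)n^2}\Z[q]$ form a ring $\mathcal B$, in which every series
with constant term $1$ is a unit. It contains $Z$, because
$\sum_i(\lambda_i')^2\leq|\lambda|^2$. Suppose that $V_mT^m\in\mathcal B$
for $m<n$. Then $\Exp(-\sum_{m<n}V_mT^m)$ is a finite product of integer
powers of units $1-q^kT^m$ of $\mathcal B$. Its product with $Z$ is
$1+V_nT^n+\cdots$, so $V_nT^n\in\mathcal B$ too.
\end{proof}

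\subsection{Parabolic induction}\label{induction}

Let $R_n$ be the group of virtual characters of $G_n$, with $G_0$ trivial.
Give $R:=\bigoplus_nR_n$ the bilinear form $\langle\ ,\ \rangle$ for which
the irreducible characters are orthonormal. For $f\in R_a$ and $f'\in R_b$,
define $ff'\in R_{a+b}$ by inflating $f\otimes f'$ to the block upper
triangular subgroup $P_{a,b}$ and inducing to $G_{a+b}$. This product is
associative, by induction in stages. Its adjoint $\Delta:R\to R\otimes R$
takes invariants under the unipotent radicals of the $P_{a,b}$. Both
operations send characters to characters.

Let $x\mapsto x^*$ be the reflection of matrices in the antidiagonal. It is
an anti-automorphism of $G_n$. It preserves each conjugacy class, since a
matrix is conjugate to its transpose. It also carries $P_{a,b}$ to
$P_{b,a}$, exchanging the diagonal blocks. Thus $R$ is commutative.

The next two lemmas are classical; see \cite{Zel} and
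\cite[Theorem 49]{St}.

\begin{lemma}[Mackey formula]\label{mackey}
The map $\Delta$ is a ring homomorphism.
\end{lemma}

\begin{proof}
The product of representations $X$ of $G_a$ and $Y$ of $G_b$ is
$\bigoplus_WX(W)\otimes Y(\F_q^{a+b}/W)$. Here $W$ runs over the subspaces
of dimension $a$, and $X(W)$ is $X$ transported to $\GL(W)$. Write
$\F_q^{a+b}=A\oplus B$, with corresponding unipotent radical $\Hom(B,A)$.
Each orbit of this radical contains exactly one subspace $W=A'\oplus B'$
with $A'\subset A$ and $B'\subset B$. The stabilizer of that subspace acts
on it and on the quotient through a surjection onto
$\Hom(B',A')\times\Hom(B/B',A/A')$. So the invariants of the radical, as a
representation of $\GL(A)\times\GL(B)$, are
\[
\bigoplus_{A',B'}X(A'\oplus B')^{\Hom(B',A')}\otimes
Y(A/A'\oplus B/B')^{\Hom(B/B',A/A')}.
\]
This is the corresponding component of $\Delta(X)\Delta(Y)$.
\end{proof}

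We shall use infinite sums in $\prod_n(R_n\otimes\R)$, and power series in
auxiliary variables with coefficients in $R$. Such a series $u$ is
\emph{group-like} if its constant term is $1$ and $\Delta u=u\otimes u$.
The last condition is equivalent to
\begin{equation}\label{grouplike}
\langle u,ff'\rangle=\langle u,f\rangle\langle u,f'\rangle
\qquad(f,f'\in R).
\end{equation}
By Lemma~\ref{mackey}, products and inverses of group-like series are
group-like.

Fix a non-trivial additive character $\psi$ of $\F_q$. On the upper
unitriangular group $U\subset G_n$ put $\theta(u):=\psi(\sum_iu_{i,i+1})$.
Let $\gamma_n:=\Ind_U^{G_n}\theta$, with $\gamma_0=1$.

\begin{lemma}[Gelfand--Graev]\label{multone}
The character $\gamma_n$ is multiplicity free.
\end{lemma}

\begin{proof}
Its endomorphism algebra is the convolution algebra of the functions on
$G_n$ with $f(uxu')=\theta(u)f(x)\theta(u')$ for $u,u'\in U$. As $*$
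preserves $U$ and $\theta$, it induces an anti-automorphism of this
algebra. We show that this is the identity, so that the algebra is
commutative. By the Bruhat decomposition it suffices to prove $x^*=x$ for
each monomial matrix $x$ at which some $f$ is non-zero.

Write $xe_i=t_ie_{w(i)}$. If $w(i)<w(i+1)$, then $x$ conjugates each
elementary matrix $u$ with off-diagonal position $(i,i+1)$ into $U$, and we
must have $\theta(xux^{-1})=\theta(u)$. This forces $w(i+1)=w(i)+1$ and
$t_{i+1}=t_i$. Hence $x$ is block antidiagonal with scalar blocks, and
$x^*=x$.
\end{proof}

\section{$E$-polynomial of $\M_n$}

\subsection{Degrees of the irreducible characters}\label{characters}

An irreducible character $\rho$ of $G_d$, $d\geq1$, is \emph{cuspidal} if
$\Delta\rho=\rho\otimes1+1\otimes\rho$; we then write $d_\rho:=d$. Any
other irreducible character of $G_d$ occurs in a product of two of smaller
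rank. By induction, every irreducible character occurs in a product of
cuspidal ones. We regard central characters as characters of
$\F_q^\times$. In what follows $\Lambda$ denotes a function from cuspidal
characters to partitions, with $\Lambda(\rho)$ empty for all but finitely
many $\rho$.

\begin{proposition}\label{degrees}
The irreducible characters of $G_n$ can be labelled $\chi_\Lambda$ by the
functions $\Lambda$ with $\sum_\rho d_\rho|\Lambda(\rho)|=n$, in such a way
that
\[
\omega_{\chi_\Lambda}=\prod_\rho\omega_\rho^{|\Lambda(\rho)|},
\qquad
\frac{|G_n|}{\chi_\Lambda(1)}
=q^{n^2/2}\prod_\rho\h_{\Lambda(\rho)}(q^{-d_\rho}).
\]
\end{proposition}

Put $\phi_n:=\prod_{i=1}^n(q^i-1)$, so that $|G_n|=q^{n(n-1)/2}\phi_n$. Let
$\reg_n$ be the regular character of $G_n$, and set
\[
\delta_n:=\reg_n/\phi_n,\qquad\delta:=\sum_{n\geq0}\delta_n,\qquad
\gamma:=\sum_{n\geq0}\gamma_n.
\]
Then $\langle\delta,f\rangle=f(1)/\phi_n$ for $f\in R_n$. The index of
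$P_{a,b}$ is $\phi_{a+b}/(\phi_a\phi_b)$, so $\delta$ is group-like by
\eqref{grouplike}.

\begin{lemma}\label{recursion}
We have $\sum_nq^n\delta_n=\delta\gamma$. In particular $\gamma$ is
group-like.
\end{lemma}

\begin{proof}
Fix $n\geq1$. For $1\leq m\leq n$ let $U_m\subset U$ consist of the
matrices whose upper left $m\times m$ block is the identity, and put
$J_m:=\Ind_{U_m}^{G_n}\theta$. Thus $J_1=\gamma_n$ and $J_n=\reg_n$. For
$m<n$ the group $U_{m+1}$ has index $q^m$ in $U_m$. The restriction of
$\theta$ to $U_{m+1}$ therefore induces to the sum of its $q^m$ extensions
\[
u\longmapsto\psi\Bigl(\sum_{i\leq m}v_iu_{i,m+1}+\sum_{i>m}u_{i,i+1}\Bigr),
\qquad v\in\F_q^m,
\]
to $U_m$. The one with $v=0$ induces to $\reg_m\gamma_{n-m}$ on $G_n$. The
others are conjugate to $\theta$ under $G_m$, which normalizes $U_m$. Hence
\[
J_{m+1}=\reg_m\gamma_{n-m}+(q^m-1)J_m.
\]
Divide by $\phi_m$ and sum over $1\leq m<n$. The sum telescopes to
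$(q^n-1)\delta_n=\sum_{m=0}^{n-1}\delta_m\gamma_{n-m}$, as required. Since
$\delta$ and $\sum_nq^n\delta_n$ are group-like, so is their quotient
$\gamma$.
\end{proof}

\begin{lemma}\label{generic}
For each cuspidal $\rho$ there is a group-like series
$h_\rho(x)=\sum_{m\geq0}h_{\rho,m}x^m$, with $h_{\rho,m}$ an irreducible
constituent of $\rho^m$, such that
\begin{align}
\langle h_\rho(x),h_\sigma(y)\rangle&=
\begin{cases}(1-xy)^{-1}&\text{if }\rho=\sigma,\\
1&\text{if }\rho\neq\sigma,\end{cases}\label{hh}\\
\langle\delta,h_\rho(x)\rangle&=\prod_{j\geq1}(1-q^{-jd_\rho}x)^{-1}.
\label{dh}
\end{align}
\end{lemma}

\begin{proof}
Let $d=d_\rho$. Pairing Lemma~\ref{recursion} with $\rho$ gives
$\langle\gamma,\rho\rangle=(q^d-1)\langle\delta,\rho\rangle>0$. So
$\langle\gamma,\rho\rangle=1$ by Lemma~\ref{multone}, and
$\langle\gamma,\rho^m\rangle=1$ by \eqref{grouplike}. Thus $\gamma$ and
$\rho^m$ have exactly one common irreducible constituent $h_m=h_{\rho,m}$,
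and it has multiplicity one in both.

A constituent of $\Delta h_m$ occurs both in
$\Delta\gamma=\gamma\otimes\gamma$ and in
$\Delta(\rho^m)=\sum_i\binom mi\rho^i\otimes\rho^{m-i}$. It is therefore
one of the $h_i\otimes h_{m-i}$. The multiplicity of the latter is
$\langle\Delta h_m,\rho^i\otimes\rho^{m-i}\rangle=\langle
h_m,\rho^m\rangle=1$. Hence
\begin{equation}\label{coproduct}
\Delta h_m=\sum_{i=0}^mh_i\otimes h_{m-i},
\end{equation}
which says that $h_\rho(x)$ is group-like. For $m\geq1$ we recover $\rho$
from $h_m$ as the left factor of least positive rank in \eqref{coproduct}.
So the characters $h_{\rho,m}$ with $m\geq1$ are all distinct, and
\eqref{hh} follows.

Finally let $a(x)=\langle\delta,h_\rho(x)\rangle$. Pair
Lemma~\ref{recursion} with $h_\rho(x)$ and use
$\langle\gamma,h_m\rangle=1$. This gives $a(q^dx)=a(x)/(1-x)$. The only
solution with $a(0)=1$ is \eqref{dh}.
\end{proof}

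\begin{proof}[Proof of Proposition~\ref{degrees}]
Take variables $x_\rho=(x_{\rho,1},x_{\rho,2},\dots)$ for each $\rho$, and
write $s_\Lambda(\bx):=\prod_\rho s_{\Lambda(\rho)}(x_\rho)$. Define
virtual characters $\chi_\Lambda$ by expanding the group-like series
\[
\Omega(\bx):=\prod_{\rho,i}h_\rho(x_{\rho,i})
=\sum_\Lambda\chi_\Lambda\,s_\Lambda(\bx),
\]
which is symmetric in each family $x_\rho$. The coefficient in $\Omega$ of
a monomial of degrees $(m_\rho)$ is a subcharacter of
$\prod_\rho\rho^{m_\rho}$. So every constituent of $\chi_\Lambda$ occurs in
$\prod_\rho\rho^{|\Lambda(\rho)|}$, and has the stated rank $n$ and central
character.

Apply \eqref{grouplike} in each argument, and then \eqref{hh} and
\eqref{cauchy}:
\[
\langle\Omega(\bx),\Omega(\by)\rangle
=\prod_{\rho,i,j}(1-x_{\rho,i}y_{\rho,j})^{-1}
=\sum_\Lambda s_\Lambda(\bx)s_\Lambda(\by).
\]
Thus the $\chi_\Lambda$ are orthonormal, that is, they are distinct
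irreducible characters up to sign. Every product of cuspidal characters is
a coefficient of $\Omega$, and so a combination of the $\chi_\Lambda$.
Hence all irreducible characters occur.

In the same way, \eqref{dh} gives
$\langle\delta,\Omega(\bx)\rangle
=\prod_{\rho,i,j}(1-q^{-jd_\rho}x_{\rho,i})^{-1}$. By \eqref{cauchy} and
\eqref{hook}, the coefficient of $s_\Lambda(\bx)$ in this identity is
\[
\frac{\chi_\Lambda(1)}{\phi_n}
=\prod_\rho s_{\Lambda(\rho)}(q^{-d_\rho},q^{-2d_\rho},\dots)
=q^{-n/2}\prod_\rho\h_{\Lambda(\rho)}(q^{-d_\rho})^{-1}.
\]
This number is positive, so all the signs are $+$, and we have the degree
formula.
\end{proof}

\subsection{Counting solutions in all ranks at once}\label{counting}

For $\alpha\in\F_q^\times$ consider the series
\[
F_\alpha(T):=1+\sum_{n\geq1}\frac{N_n(\alpha)}{q^{(g-1)n^2}|G_n|}\,T^n.
\]
By Lemma~\ref{frobenius} it is a sum over all the $\chi_\Lambda$. By
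Proposition~\ref{degrees} the summand is a product over $\rho$, and each
partition $\Lambda(\rho)$ can be chosen freely. Using \eqref{symmetry}, we
get the Euler product
\[
F_\alpha(T)=\prod_\rho Z\bigl(q^{d_\rho},\,\omega_\rho(\alpha)T^{d_\rho}\bigr).
\]
Take the logarithm of each factor by \eqref{V}, and put $k=rd_\rho$. The
result is
\begin{equation}\label{logF}
\log F_\alpha(T)=\sum_{m,k\geq1}S_k(\alpha^m)\,V_m(q^k)\,\frac{T^{mk}}k,
\qquad
S_k(\beta):=\sum_{\rho:\ d_\rho\mid k}d_\rho\,\omega_\rho(\beta)^{k/d_\rho}.
\end{equation}

\begin{lemma}\label{vanishing}
If $\beta\neq1$ then $S_k(\beta)=0$ for all $k$. Moreover $S_1(1)=q-1$.
\end{lemma}

\begin{proof}
The sums $S_k$ do not depend on $g$, so we may take $g=0$. Then
$F_\beta=1$, since $I_n\neq\beta I_n$ for $n\geq1$. By \eqref{genus0},
equation \eqref{logF} becomes
\[
0=\sum_{k\geq1}S_k(\beta)\,\frac{q^k}{(q^k-1)^2}\,\frac{T^k}k.
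\]
For the second claim, $S_1(1)$ is the number of characters of
$G_1=\F_q^\times$.
\end{proof}

\subsection{Main formula}\label{mainformula}

\begin{proof}[Proof of Theorem~\ref{main}]
We know from Lemma~\ref{integral} that $E_n\in\Z[q]$. Let
$\zeta\in\F_q^\times$ have order $n$. By Lemma~\ref{vanishing}, only the
terms with $n\mid m$ contribute to \eqref{logF} for $\alpha=\zeta$. Hence
\[
\log F_\zeta(T)=(q-1)V_n(q)\,T^n+O(T^{n+1}).
\]
Exponentiating and comparing the coefficients of $T^n$, we find
\[
N_n(\zeta)=|G_n|\,q^{(g-1)n^2}(q-1)V_n(q)=|\PGL_n(\F_q)|\,E_n(q).
\]
This is part 1. Part 2 follows from it by Lemma~\ref{model} and
Proposition~\ref{transfer}. For part 3, expand in powers of $q$:
\[
V_n(q)=\frac q{(1-q)^2}\sum_k\overline e^{\,n}_kq^k
=\sum_{j\geq1}\sum_kj\,\overline e^{\,n}_k\,q^{k+j},
\]
and substitute in $Z=\Exp(\sum_nV_nT^n)$.
\end{proof}

\subsection{Other twists}

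\begin{remark}
The same computation handles every $\alpha$. For $g=0$, Euler's identity
gives
\[
F_1(T)=\sum_{n\geq0}\frac{T^n}{(1-q^{-1})\cdots(1-q^{-n})}
=\prod_{j\geq0}(1-q^{-j}T)^{-1},
\]
so \eqref{logF} yields $S_k(1)=q^k-1$ for all $k$. Therefore, for any $g$
and any $\alpha$ of order $m$, the series $F_\alpha$ is the value at $q$ of
\[
\Exp\Bigl((q-1)\sum_{n:\ m\mid n}V_n(q)\,T^n\Bigr).
\]
This recovers the untwisted formula \cite[Theorem 3.8.1]{HRV} and the case
of a central monodromy in \cite{Sco}.
\end{remark}

\section{Appendix: point counts and $E$-polynomials}
\stepcounter{subsection}

\begin{proof}[Proof of Proposition~\ref{transfer}]
We work in the Grothendieck group of varieties over $K$. The $E$-polynomial
is additive on it \cite[8.3.9]{HodgeIII}. So is the number of points over
the residue fields of $K$, if we disregard finitely many primes. By
resolution of singularities and induction on the dimension, the group is
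generated by smooth projective varieties. Writing $P=\sum_ip_it^i$, we thus
have
\[
[X]-\sum_ip_i[\mathbb A^i]=[Y]-[Y']
\]
with $Y$ and $Y'$ smooth and projective, possibly disconnected. As
$E(\mathbb A^i)=(xy)^i$, we must show that $E(Y)=E(Y')$.

By hypothesis $Y$ and $Y'$ have equally many points modulo almost every
prime. Fix a prime number $\ell$. By the trace formula and Chebotarev's
theorem \cite[I.2.3]{Serre}, the virtual Galois representation
$\sum_j(-1)^jH^j(Y_{\bar K},\Q_\ell)$ equals the one attached to $Y'$. At a
good prime of norm $q$, the Frobenius eigenvalues on $H^j$ have absolute
value $q^{j/2}$ \cite{WeilI}. Different degrees therefore share no
composition factor, and $H^j(Y_{\bar K},\Q_\ell)$ and
$H^j(Y'_{\bar K},\Q_\ell)$ have the same composition factors for each $j$.

By \cite{Faltings}, at a place above $\ell$ there is a Hodge--Tate
decomposition
\[
H^j(Y_{\bar K},\Q_\ell)\otimes\C_\ell\cong
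\bigoplus_a\C_\ell(-a)^{\oplus h^{a,j-a}(Y)},
\]
and likewise for $Y'$. Subquotients of Hodge--Tate representations are
Hodge--Tate, and the multiplicities of the $\C_\ell(-a)$ add in exact
sequences \cite[\S4.3]{Ito}. These multiplicities thus depend only on the
composition factors. So $Y$ and $Y'$ have the same Hodge numbers.
\end{proof}

\end{document}
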